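\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Cancellation in counting geodesic arcs]{Nearly square-root cancellation and mean square bounds in counting geodesic arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the geodesic arcs that join two closed geodesics of a closed hyperbolic surface perpendicularly. Good's error term is $O(X^{2/3})$, and Lekkas and Petridis conjecture $O(X^{1/2+\epsilon})$. Given $\epsilon$ and $\kappa$, we prove the bound $O(X^{1/2+\epsilon})$ for all pairs of closed geodesics on surfaces of sufficiently large systole, outside a subset of Teichm\"uller space of Hausdorff codimension at least $\kappa$. On every surface, once the eigenvalue $1/4$ is accounted for, we lower the factor $\log^2X$ in their mean square estimate to $\log X$, and to $\log\log X$ on logarithmic average.
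\end{abstract}

\maketitle

\section{Counting arcs between closed geodesics}

Let $\Gamma\subset{\rm PSL}(2,\R)$ be cocompact and torsion-free, let $S=\Gamma\backslash\HH$, and write $\rho$ for the hyperbolic distance. Selberg counted the points of a $\Gamma$-orbit in a disc of area about $X$ with an error $O(X^{2/3})$. Good \cite{Good} obtained the same exponent for double cosets with respect to two stabilizers. We consider the case where both stabilizers are hyperbolic.

Let $l_1,l_2$ be primitive closed geodesics, possibly equal, with lifts $I_1,I_2$ and stabilizers $H_1,H_2$. For a double coset $w=H_1\gamma H_2$ put $B(w)=\cosh\rho(I_1,\gamma I_2)$ if the two lines are disjoint. Otherwise let $B(w)$ be the absolute value of the cosine of their angle. This is the quantity $|ad+bc|$ of \cite{MMW,LP}. All but finitely many $w$ are of the first kind. They correspond to the geodesic arcs from $l_1$ to $l_2$ that are perpendicular at both ends, and we call them \emph{arcs}. Set
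$$N(X)=\#\{w\in H_1\backslash\Gamma/H_2: B(w)<X\}.$$
Let $u_j$ be a real orthonormal basis of Laplace eigenfunctions, with eigenvalues $s_j(1-s_j)$ and $s_j=1/2+it_j$. Put
$$P_j=\int_{l_1}u_j\,ds\int_{l_2}u_j\,ds,\qquad a(s)=\frac{2\,\Gamma(s-1/2)\,\Gamma((s+1)/2)}{s\,\Gamma(s/2)^3},$$
$$M(X)=\sum_{1/2<s_j\le1}a(s_j)P_jX^{s_j},\qquad E(X)=N(X)-M(X).$$
Here $a(s)$ is the function $2\gamma_1(s)/\pi$ of \cite{LP}. Lekkas and Petridis \cite{LP} reproved Good's bound $E(X)\ll X^{2/3}$. For $l_1=l_2$ they also showed that
\begin{equation}\label{LPms}
\frac1X\int_X^{2X}|E(x)|^2dx\ll X\log^2X,
\end{equation}
and conjectured that $E(X)\ll X^{1/2+\epsilon}$.

When the counting problem involves a base point, more is known. Chatzakos and Dimakis \cite{CD} proved square-root cancellation in the circle problem for almost every centre, and Voskou \cite{Vo} did so for the distances from almost every point to a closed geodesic. For Heegner points there is a logarithmic saving \cite{CCLR}. The present problem has no point that can be moved, and we know of no published improvement of the exponent $2/3$ for it.

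\subsection{Statement of results}
Let $\mathcal T_g$ be the Teichm\"uller space of genus $g$. Its dimension is $6g-6$.

\begin{theorem}\label{main}
For all $\epsilon>0$ and $\kappa\ge1$ there is $R$ with the following property. For every $g$ there is a set $\mathcal Z\subset\mathcal T_g$ of Hausdorff dimension at most $6g-6-\kappa$ such that, if $S\in\mathcal T_g\setminus\mathcal Z$ has systole greater than $R$, then
$$N(X)=M(X)+O\big(X^{1/2+\epsilon}\big)$$
for all primitive closed geodesics $l_1,l_2$ on $S$. The implied constant depends on $S,l_1,l_2,\epsilon$.
\end{theorem}

The surfaces of systole greater than $R$ form an open set, which is non-empty in every large genus \cite{KS}. The bound holds almost everywhere on this set.

\begin{remark}
Theorem \ref{main} falls short of the conjecture. The number $R$ depends on $\epsilon$, and we cannot name a surface outside $\mathcal Z$. The proof uses about $\kappa/\epsilon^2$ deformations of $S$, so it cannot reach every $\epsilon$ in a fixed genus.
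\end{remark}

Our second result has no exceptional surfaces. The eigenvalue $1/4$ contributes a term $AX^{1/2}\log X$ to $E(X)$, where $A$ is a constant multiple of $\sum_{t_j=0}P_j$. Put $E^*(X)=E(X)-AX^{1/2}\log X$.

\begin{theorem}\label{ms}
For every $S$ and all $l_1,l_2$ we have, as $X\to\infty$,
\begin{align}
\frac1X\int_X^{2X}|E^*(x)|^2dx&\ll X\log X,\label{ms1}\\
\frac1{\log X}\int_2^X\frac{|E^*(x)|^2}{x}\,\frac{dx}x&\ll\log\log X.\label{ms2}
\end{align}
In particular $E^*(X)\ll X^{1/2}(\log\log X)^{1/2+\epsilon}$ outside a set of logarithmic density zero.
\end{theorem}

\begin{remark}
It follows that \eqref{LPms} gives the true order if and only if $A\ne0$. The bound \eqref{ms1} is the analogue of a result of Cherubini \cite{Ch} for the circle problem. In that problem a factor $\log\log X$ is obtained in \cite{CD} for almost every centre, even on dyadic intervals.
\end{remark}

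For Theorem \ref{main}, spectral theory disposes of the small frequencies. For the others we take high moments over $\mathcal T_g$ of an exponential sum over arcs. Averaging over Teichm\"uller space is mentioned in \cite{CD} as an approach that did not succeed there. The moments are controlled by near-coincidences among the derivatives of the lengths. We count these by Fourier analysis, using the majorant principle \cite[Ch.~7]{Mo} and a splitting into high and low frequencies as in \cite{GSW}. The main input is a square-root bound for a twisted transfer operator. It is in the spirit of Dolgopyat \cite{Do} and of the transversality conditions of Tsujii \cite{Ts} and Faure \cite{Fa}; see also \cite{NTW}.

\subsection{Structure of the paper}
Section \ref{prelim} collects facts on periods and deformations. Section \ref{rtf} derives an explicit formula from a relative trace formula. Section \ref{chains} bounds exponential sums over chains of points, and Section \ref{choice} chooses the deformations to which this bound applies. Theorems \ref{main} and \ref{ms} are proved in Sections \ref{proof} and \ref{second}. The appendix treats the Sobolev norms used in Section \ref{chains}.

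\section{Preliminaries}\label{prelim}

The letter $C$ denotes an \emph{absolute} positive constant, not always the same. In Section \ref{chains} the constants in $\asymp$ are also absolute. The constants in $O$ and $\ll$ may depend on the surface (uniformly on compact subsets of $\mathcal T_g$), on $l_1,l_2$, and on the fixed parameters and test functions.

\subsection{Periods}
Sogge, Xi and Zhang \cite[proof of Th.~1.1]{SXZ} showed that a closed geodesic $l$ on a negatively curved compact surface satisfies $\sum_{|t_j-t|\le1/\log t}|\int_lu_j\,ds|^2\ll1/\log t$ for $t\ge2$; see also \cite{Wy}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{per}
\sum_{|t_j-t|\le\delta}|P_j|\ll\delta+\frac1{\log(2t)}\qquad(t\ge1,\ 0<\delta\le2).
\end{equation}

\subsection{Quadratic differentials}
Let $\phi=\phi(\zeta)d\zeta^2$ be holomorphic on $\HH$, with $\|\phi\|=\sup(\im\zeta)^2|\phi(\zeta)|\le1$. For $p,p'\in\HH$ let $\sigma(p,p')$ be the integral of $\re\phi(\dot\alpha,\dot\alpha)$ along the unit speed geodesic $\alpha$ from $p$ to $p'$. By Cauchy's estimate the covariant derivative of $\phi$ is bounded by $C$. Two segments with nearby endpoints are exponentially close away from their ends. Hence
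\begin{equation}\label{stab}
|\sigma(p,p')-\sigma(\tilde p,\tilde p')|\le C\quad\text{if }\rho(p,\tilde p)\le1,\ \rho(p',\tilde p')\le1.
\end{equation}

For $x\in\partial\HH$ let $v_{p,x}$ be the Killing field that translates along the ray from $p$ to $x$ with unit speed. For real $x$,
$$v_{p,x}(\zeta)=(x-\zeta)-q(p,x)(\zeta-x)^2,\qquad q(p,x)=\re\frac1{x-p}.$$
Define
$$c_x(p,p')=\re\int_p^{p'}\phi\,v_{p,x}\,d\zeta+\re\int_{p'}^x\phi\,(v_{p,x}-v_{p',x})\,d\zeta.$$
The second integral, taken along a ray, converges absolutely. The definition is compatible with isometries, and Cauchy's theorem gives
$$c_x(p,p'')=c_x(p,p')+c_x(p',p'').$$
If $p'$ lies on the ray from $p$ to $x$, then $c_x(p,p')=\sigma(p,p')$. With $W(x)=\int_i^x\phi(\zeta)(\zeta-x)^2d\zeta$ we have
\begin{equation}\label{cx}
c_x(p,i)=\re\int_p^i\phi\,v_{p,x}\,d\zeta+\big(q(i,x)-q(p,x)\big)\re W(x).
\end{equation}
On a bounded interval $W$ is bounded independently of $\phi$. For real $x_0$ and $0<\delta\le1$,
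\begin{equation}\label{Wscale}
W(x_0+\delta\tau)=\int_i^{x_0+i\delta}\phi(\zeta)(\zeta-x_0-\delta\tau)^2d\zeta+\delta W_1(\tau),
\end{equation}
where $W_1$ is the function $W$ attached to $\delta^2\phi(x_0+\delta\zeta)$, a differential of the same norm. Comparing $\tau=0$ with $\tau=1$, we find that $W$ has modulus of continuity $C\delta(1+|\log\delta|)$ on $[-C,C]$. In particular $W$ is H\"older of exponent $3/4$, uniformly in $\phi$. By \eqref{cx} and the cocycle identity, $c_x(p,p')$ is H\"older of exponent $1/2$ in $(p,p',x)$, uniformly in $\phi$, as long as $\rho(p,p')$ stays bounded. Here $x$ is measured by the visual angle from $p'$.

\subsection{Variation of lengths}
Let $\theta$ range over a compact subset of a real-analytic chart of $\mathcal T_g$. The marking identifies the arcs on the different surfaces. Let $\ell_w(\theta)$ be the length of the arc $w$, and put $L_w=\log B(w)=\log\cosh\ell_w$.

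A $\Gamma$-invariant $\phi$ determines a path of hyperbolic metrics on $S$ with derivative $2\re\phi$; see \cite{Tr}. It therefore determines a tangent vector $\partial_\phi$ to $\mathcal T_g$, whose length in the chart is $O(\|\phi\|)$.

\begin{lem}\label{var}
Suppose that $L_w$ is large.
\begin{enumerate}
\item[(i)] Each partial derivative of $L_w$ in $\theta$ is $O(L_w)$.
\item[(ii)] Let $\|\phi\|\le1$ and let $\alpha$ be a unit speed lift of $w$. Then
$$\partial_\phi L_w=\sigma(\alpha(0),\alpha(\ell_w))+\beta_2(\dot\alpha(\ell_w))-\beta_1(\dot\alpha(0))+O(e^{-\ell_w}),$$
where $\beta_i$ is a function on the unit normal bundle of $l_i$, independent of $w$, with Lipschitz constant $O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Locally the chart is given by a real-analytic family of representations. It extends holomorphically to a complex neighbourhood consisting of quasi-Fuchsian representations. There the four endpoints of $I_1$ and $\gamma I_2$, being fixed points of two non-commuting elements, move holomorphically and stay distinct. We have $B(w)=\pm(\chi+1)/(\chi-1)$ for a cross-ratio $\chi$ of these points. So $B(w)$ extends holomorphically and omits the values $\pm1$.

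By Schottky's theorem, $\log(2+|B(w)|)$ varies by a bounded factor on a smaller neighbourhood that does not depend on $w$. For large $L_w$ it follows that $\log B(w)$ is holomorphic there, with real part $O(L_w)$. The Borel--Carath\'eodory inequality gives (i).

(ii) For $\partial_\phi\ell_w$ this is the first variation formula, with $\beta_i$ the normal displacement of $l_i$. This displacement is the periodic solution of a Jacobi equation $\beta''-\beta=O(1)$, so its derivative is $O(1)$. Finally, $\partial_\phi L_w=\tanh\ell_w\cdot\partial_\phi\ell_w$.
\end{proof}

\section{A relative trace formula and its spectral side}\label{rtf}

For real $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$, put
$$\tilde\psi(s)=\int\psi(v)e^{-sv}dv,\qquad N_{\psi,T}(X)=\int N(Xe^{-v/T})\psi(v)\,dv.$$
If $\psi\ge0$, then
\begin{equation}\label{sand}
N_{\psi,T}(Xe^{-1/T})\le N(X)\le N_{\psi,T}(Xe^{1/T}).
\end{equation}

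\begin{proposition}\label{expl}
For $1\le T\le X^{4/5}$,
\begin{align*}
N_{\psi,T}(X)={}&\sum_{1/2<s_j\le1}a(s_j)P_j\tilde\psi(s_j/T)X^{s_j}+A\tilde\psi\Big(\frac1{2T}\Big)X^{1/2}\log X\\
&+2\re\sum_{t_j\ge1}a(s_j)P_j\tilde\psi(s_j/T)X^{s_j}+O(X^{1/2}).
\end{align*}
Moreover $a(1/2+it)\ll t^{-1/2}$ for $t\ge1$.
\end{proposition}

\begin{proof}
For $\re s>1$, Huber's expansion \cite{Hu} reads
$$\sum_{\gamma\in\Gamma}\cosh^{-s}\rho(z,\gamma z')=\sum_jh_s(t_j)u_j(z)u_j(z'),$$
$$h_s(t)=\frac{2^{s-1}\sqrt\pi}{\Gamma(s)}\,\Gamma\Big(\frac{s-1/2+it}2\Big)\Gamma\Big(\frac{s-1/2-it}2\Big).$$
We integrate over $l_1\times l_2$ and unfold. Let
$$b(s)=\int_\R\cosh^{-s}u\,du=\frac{\sqrt\pi\,\Gamma(s/2)}{\Gamma((s+1)/2)},\qquad F_s(y)=\sum_{n\ge0}\frac{(s/2)_n(1/2)_n}{((s+1)/2)_n\,n!}\,y^n.$$
Coinciding lines contribute ${\rm len}(l_1)b(s)$. In suitable arclength parameters, $\cosh\rho$ equals $B\cosh u\cosh v-\sinh u\sinh v$ for disjoint lines, and $\cosh u\cosh v-B\sinh u\sinh v$ for crossing lines. We expand by the binomial theorem and use
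$$\int_\R\cosh^{-s}u\,\tanh^{2n}u\,du=b(s)\frac{(1/2)_n}{((s+1)/2)_n}.$$
The contributions of the two kinds are then $b(s)^2B^{-s}F_s(B^{-2})$ and $b(s)^2F_s(B^2)$.

For $\re s\ge-1/2$ the coefficients of $F_s$ have modulus at most $1$. Since $N(X)\ll X$, we obtain
$$\sum_{B(w)>1}B(w)^{-s}=b(s)^{-2}\sum_jh_s(t_j)P_j+\mathcal R(s),$$
where $\mathcal R$ is holomorphic and $O((1+|s|)^{1/2})$ for $-1/2\le\re s\le2$.

Multiply by $\tilde\psi(s/T)X^s/(2\pi is)$ and integrate over $\re s=2$. The left side gives $N_{\psi,T}(X)+O(1)$. On the right, move each term to the line $s=-1/2+i\tau$. On this line Stirling's formula gives, for $t\ge1$,
$$b(s)^{-2}\ll|s|,\qquad h_s(t)\ll\frac{e^{-\max(0,\,t-|\tau|)}}{1+|t-|\tau||}.$$
By \eqref{per} the new integrals add up to $O(X^{-1/2}T\log 2T)$.

For $t_j\neq0$ the function $h_s(t_j)/(sb(s)^2)$ has residue $a(s_j)$ at $s_j$, by the duplication formula. For real $t_j$ it has the conjugate residue at $1-s_j$. For $t_j=0$ it has a double pole at $1/2$, which defines $A$. The finitely many residues not displayed in the statement are $O(X^{1/2})$. The bound for $a(s)$ is Stirling's formula again.
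\end{proof}

\section{The geometric side: sums over chains}\label{chains}

Fix $0<\eta<1/20$ and an integer $k\ge1$, and put $\nu=\lceil3k/\eta\rceil$. Let $m$ exceed a large absolute constant, and put $K=e^m$. The integer $J$ will tend to infinity, and $n_0=\lceil\eta J\rceil$. In this section the systole of $S$ exceeds $2m+4$.

\subsection{Chains and shadows}
Let $\cN\subset\HH$ be a maximal $\Gamma$-invariant $1$-separated set. Every point of $\HH$ is within distance $1$ of $\cN$. A sequence $(z_i,\dots,z_j)$ in $\cN$ is \emph{straight} if some unit speed geodesic $\alpha$ has $\rho(z_h,\alpha(hm))\le1$ for $i\le h\le j$. The \emph{shadow} $\cO(z,z')$ of a straight pair is the set of $x\in\partial\HH$ such that the angle at $z'$ between $z$ and $x$ is at least $1$. We give it the visual metric from $z'$.

A geodesic passing within distance $1$ of a point subtends there an angle of at least $2\arcsin(1/\cosh1)>1.4$. Seen from a member of a straight sequence, the earlier members lie within angle $C/K$ of $\alpha(-\infty)$, and the later ones within angle $C/K$ of $\alpha(\infty)$. These observations and the separation of $\cN$ give the following facts.
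\begin{enumerate}
\item[(S1)] If $(z,z',z'')$ is straight, then $\cO(z',z'')\subset\cO(z,z')$.
\item[(S2)] On $\cO(z',z'')$ the visual metric from $z''$ is $\asymp K$ times the visual metric from $z'$.
\item[(S3)] Given $z'$, there are at most $CK$ straight pairs $(z',z'')$, and their shadows cover each point at most $C$ times.
\end{enumerate}

The next lemma says that on a distant shadow the cocycle is linear up to a H\"older error. Its slope is proportional to the integral of $\phi$ along the intervening path.

\begin{lem}\label{normal}
Let $\|\phi\|\le1$, let $n\ge2$, and let $u=(z_1,\dots,z_n)$ be straight. Apply an isometry so that $z_1=i$ and $z_n=i\delta$ with $\delta<1$. Then $\tau=K^{n-1}x$ is a $C$-bi-Lipschitz map of $\cO(z_{n-1},z_n)$ onto a subinterval of $[-C,C]$.

For each $z_0$ such that $(z_0,u)$ is straight, put $q=-2q(z_0,0)$. These numbers lie in $[-C,C]$, at most $C$ of them lie in any interval of length $1/K$, and on $\cO(z_{n-1},z_n)$
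$$c_x(z_0,z_1)={\rm const}+K^{1-n}\big(q\,\sigma(z_1,z_n)\,\tau+e(\tau)\big),\qquad\|e\|_{C^{3/4}}\le C.$$
\end{lem}

\begin{proof}
We have $\delta\asymp K^{1-n}$, and the direction from $z_n$ to $z_{n-1}$ is within $C/K$ of the upward one. This gives the first claim.

The direction from $i$ to $z_0$ makes an angle of at least $1$ with the downward one. Hence the points $-1/z_0$ have modulus at most $C$ and imaginary part $\asymp1/K$. They are $1$-separated and have real part $q(z_0,0)$. This gives the claims about $q$.

Now use \eqref{cx} with $p=z_0$. We have
$$2\,\partial_xv_{p,x}(\zeta)=\Big(\frac{\zeta-p}{x-p}\Big)^2+\Big(\frac{\zeta-\bar p}{x-\bar p}\Big)^2.$$
Therefore
$$\frac{|\partial_xv_{p,x}(\zeta)|}{\im\zeta}\le\frac{4\im p}{|x-p|^2}\cosh^2\frac{\rho(\zeta,p)}2\le\frac CKe^{\rho(\zeta,p)}.$$
The segment from $p$ to $i$ has length at most $m+2$. So the first term of \eqref{cx} has $x$-derivative bounded by $C$.

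Next, \eqref{Wscale} with $x_0=0$ gives
$$\re W(x)=W_0+2\sigma(z_1,z_n)x+\delta e_1(\tau),\qquad|W_0|\le C,\quad\|e_1\|_{C^{3/4}}\le C.$$
Here we used $\sigma(z_1,z_n)=-\re\int_i^{i\delta}\phi(\zeta)\zeta\,d\zeta$ and $|\int_i^{i\delta}\phi\,d\zeta|\le1/\delta$. Finally, $q(i,x)-q(z_0,x)$ equals $q/2$ at $x=0$ and has derivative bounded by $C$. Multiplying out and using $\delta|\sigma(z_1,z_n)|\le C$ proves the lemma.
\end{proof}

\subsection{The exponential sum}
We fix the following data.
\begin{itemize}
\item $\Gamma$-invariant differentials $\phi_1,\dots,\phi_\nu$ of norm at most $1$. From now on $\sigma$ and $c_x$ take values in $\R^\nu$.
\item Vectors $y_0,\dots,y_J\in\mathbb Z^\nu$ with $|y_{j+1}-y_j|_\infty\le m+1$.
\item A set $\cF\subset\{0,\dots,J\}$ of \emph{frozen} indices, and a $\Gamma$-orbit in $\cN$ for each $j\in\cF$.
\item A straight pair $(z_{J-1},z_J)$ and a point $x_*$ of its shadow.
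\end{itemize}
Let $C_0$ be the constant in \eqref{stab} plus $1$. For $2\le n\le n_0$ let $\cW_n$ be the set of chains $(z_0,\dots,z_J)$ in $\cN$ that end with the given pair, have $z_j$ in the given orbit for each $j\in\cF$, and satisfy
\begin{equation}\label{Wn}
(z_i,\dots,z_j)\text{ is straight},\qquad|\sigma(z_i,z_j)-(y_j-y_i)|_\infty\le C_0
\end{equation}
whenever $0<j-i\le n$. Note that $\cW_n\subset\cW_{n-1}$. Put
$$G_n(\xi)=\sum_{\cW_n}e^{i\xi\cdot c_{x_*}(z_0,z_J)},\qquad\Xi_n=K^{n-2}/\nu,\qquad\Lambda=2\nu K^3.$$
An index $j$ is \emph{slow} for $n$ and $\xi\neq0$ if
$$|\xi\cdot(y_{j+n}-y_{j+1})|<\Lambda|\xi|_2.$$
An integer $n\in[3,n_0]$ is \emph{good} if, for every $\xi\ne0$, at most $3\eta J$ of the indices $0\le j\le J-n$ are slow and not frozen.

\begin{lem}\label{transfer}
If $n$ is good and $\Xi_{n-1}/2\le|\xi|_\infty\le\Xi_n$, then
$$G_n(\xi)\ll C^JK^{(1/2+2\eta)J}.$$
\end{lem}

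\begin{proof}
For $0\le j\le J-n$ put
$$\lambda_j=K^{1-n}\,\xi\cdot(y_{j+n}-y_{j+1}),\qquad\mu_j=\max(1,|\lambda_j|/K).$$
Since $|\xi|_1\le K^{n-2}$, we have $|\lambda_{j+1}-\lambda_j|\le1$ and $|\lambda_j|\le n$. In particular $\mu_{j+1}\asymp\mu_j$. If $j$ is not slow, then $|\lambda_j|\ge K$.

For a straight sequence $u=(z_j,\dots,z_{j+n})$ and $x\in\cO(z_{j+n-1},z_{j+n})$ let
$$f_j(u;x)=\sum_{z_0,\dots,z_{j-1}}e^{i\xi\cdot c_x(z_0,z_j)}.$$
The sum is over the chains $(z_0,\dots,z_{j+n})$ that satisfy \eqref{Wn} and the conditions at the frozen indices. With the norms of the appendix, put
$$\mathcal E_j=\sum_{u\bmod\Gamma}\|f_j(u;\cdot)\|_{\mu_j}^2.$$
Each $f_0(u;\cdot)$ is identically $0$ or $1$, so $\mathcal E_0\ll(CK)^n$. We pass from $j$ to $j+1$ in two steps.

\emph{Summing over $z_j$.} Fix a straight $u'=(z_{j+1},\dots,z_{j+n})$ and let
$$g(u';x)=\sum_{z_j}e^{i\xi\cdot c_x(z_j,z_{j+1})}f_j(z_j,u';x).$$
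By Lemma \ref{normal} and \eqref{Wn}, the phase of each non-zero term is the sum of a constant, of $\lambda_jq\tau$, and of a function with $C^{3/4}$ norm at most $C$. By (A1) this last function can be absorbed into $f_j$. Lemma \ref{orth} gives
$$\|g(u';\cdot)\|_{K\mu_j}^2\le C\varkappa_j\sum_{z_j}\|f_j(z_j,u';\cdot)\|_{\mu_j}^2.$$
Here $\varkappa_j=1$ if $j$ is not slow. If $j$ is frozen, the systole bound leaves at most one $z_j$, so again $\varkappa_j=1$. In the remaining case $\varkappa_j=K$.

\emph{Appending $z_{j+n+1}$.} The conditions involving $z_{j+n+1}$ do not involve $z_0,\dots,z_j$. So $f_{j+1}(u',z_{j+n+1};\cdot)$ is either zero or the restriction of $g(u';\cdot)$ to $\cO(z_{j+n},z_{j+n+1})$. Dilating the metric by $K$ multiplies the two terms of \eqref{norm} by $K$ and by $K^{-1/3}$. Hence (S1)--(S3) give
$$\sum_{z_{j+n+1}}\|f_{j+1}(u',z_{j+n+1};\cdot)\|_{\mu_{j+1}}^2\le CK\|g(u';\cdot)\|_{K\mu_j}^2.$$

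Thus $\mathcal E_{j+1}\le CK\varkappa_j\mathcal E_j$. As $n$ is good, $\mathcal E_{J-n}\ll(CK)^JK^{3\eta J}$.

Finally, $|G_n(\xi)|\le\sum_u|f_{J-n}(u;x_*)|$, where $u$ runs over the at most $(CK)^n$ straight sequences ending with the given pair. By (A3) and the Cauchy--Schwarz inequality,
$$|G_n(\xi)|^2\le Cn(CK)^n\mathcal E_{J-n}\ll C^JK^{(1+4\eta)J}.\qedhere$$
\end{proof}

\subsection{Counting coincidences}
On $\R^\nu$ consider the probability density $\Psi(\xi)=\prod_i\frac32(1-|\xi_i|)_+^2$. Its Fourier transform is
$$\Phi(y)=\prod_i\frac{6(y_i-\sin y_i)}{y_i^3}.$$
Each factor is positive and $\asymp(1+y_i^2)^{-1}$. Write $c(\mathbf z)=c_{x_*}(z_0,z_J)$ for a chain $\mathbf z$, and put
\begin{equation}\label{In}
\cI_n=\sum_{\mathbf z_1,\dots,\mathbf z_{2k}\in\cW_n}\Phi\Big(\Xi_n\sum_{i=1}^{2k}(-1)^ic(\mathbf z_i)\Big)=\int|G_n(\Xi_n\xi)|^{2k}\Psi(\xi)\,d\xi.
\end{equation}

\begin{proposition}\label{coinc}
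If there are at least $n_0/3$ good integers, then
$$\cI_{n_0}^{1/2k}\ll C^JK^{(1/2+2\eta)J}.$$
\end{proposition}

\begin{proof}
We have $\Phi(Ky)\le C^\nu\Phi(y)$ and $\cW_n\subset\cW_{n-1}$. So $\cI_n\le C^\nu\cI_{n-1}$ for all $n\ge3$.

Let $n$ be good, and let $H$ be the bound of Lemma \ref{transfer}. The range $|\xi|_\infty\ge1/(2K)$ contributes at most $H^{2k}$ to the integral in \eqref{In}. On the remaining range $\Psi(\xi)\le4^\nu\Psi(K\xi)$, so this range contributes at most
$$4^\nu K^{-\nu}\int|G_n(\Xi_{n-1}\xi)|^{2k}\Psi(\xi)\,d\xi\le4^\nu K^{-\nu}\cI_{n-1}.$$
In the last step the positivity of $\Phi$ allowed us to enlarge $\cW_n$ to $\cW_{n-1}$. Iterating, and using $\cI_2\le(CK)^{2kJ}$, we get
$$\cI_{n_0}\le C^{\nu n_0}\big(K^{-\nu n_0/3}(CK)^{2kJ}+n_0H^{2k}\big).$$
Since $3kJ\le\nu n_0\le4kJ+O(1)$, the result follows.
\end{proof}

\section{The geometric side: choice of the deformations}\label{choice}

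We now show that each long geodesic admits differentials for which many $n$ are good. For $p\in\cN$ let
$$\phi_p=16(\im p)^2(\zeta-\bar p)^{-4}d\zeta^2,$$
multiplied by a constant of modulus $1$, chosen so that the family is $\Gamma$-equivariant. Its pointwise norm is $\cosh^{-4}(\rho(\zeta,p)/2)$. Hence, for every $\zeta$ and every $D\ge0$,
\begin{equation}\label{tail}
\sum_{p\in\cN,\ \rho(\zeta,p)\ge D}(\im\zeta)^2|\phi_p(\zeta)|\le Ce^{-D}.
\end{equation}
We have $\int_0^{i\infty}\zeta(\zeta-\bar p)^{-4}d\zeta=1/(6\bar p^2)$. So along a complete geodesic $\alpha$ at distance $D$ from $p$,
\begin{equation}\label{perint}
\Big|\int_\R\phi_p(\dot\alpha,\dot\alpha)\,ds\Big|=\frac8{3\cosh^2D}.
\end{equation}
Given $\Gamma$-invariant signs $\epsilon_{p,h},\epsilon'_{p,h}\in\{\pm1\}$, put
$$\phi_h=c_0\sum_{p\in\cN}(\epsilon_{p,h}+i\epsilon'_{p,h})\phi_p\qquad(1\le h\le\nu).$$
These differentials are $\Gamma$-invariant. By \eqref{tail} we can fix the absolute constant $c_0>0$ so that $\|\phi_h\|\le1$.

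Let $\alpha$ be a unit speed geodesic. For $j\ge0$ choose $z_j\in\cN$ within distance $1$ of $\alpha(jm)$. Put $Y_j=\sigma(\alpha(0),\alpha(jm))\in\R^\nu$, and let $y_j$ be a nearest integer vector to $Y_j$. Then $|y_{j+1}-y_j|_\infty\le m+1$, and \eqref{stab} shows that \eqref{Wn} holds for all $i<j$.

\begin{proposition}\label{select}
There is $R=R(\eta,\nu,m)$ such that the following holds if the systole exceeds $R$ and $J$ is large. To every $\alpha$ one can attach signs and a set $\cF\subset\{0,\dots,J\}$ so that
\begin{enumerate}
\item[(i)] as $\alpha$ varies, the data $\big(\cF,(\Gamma z_j)_{j\in\cF}\big)$ take $O(C^J)$ values;
\item[(ii)] at least $n_0/3$ integers are good.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be a large integer, depending only on $\eta,\nu,m$. Put $R=3Qm$ and $D=\log(Qm)+m+2$. Cover $\{0,\dots,J\}$ by the blocks $\cB=\{j_0,\dots,j_0+Q-1\}$, where $Q\mid j_0$ and $0\le j_0\le J$.

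Call an orbit $\Gamma p\subset\cN$ \emph{heavy} if $\rho(z_i,\Gamma p)\le D$ for more than $J/Q^3$ indices $0\le i\le2J$. Each $z_i$ is within distance $D$ of at most $Ce^D$ orbits. So there are at most $CQ^3e^D\le2^{Q/2}$ heavy orbits. Call $j$ heavy if $\Gamma z_j$ is heavy, and \emph{light} otherwise. Let $\cF$ be the set of heavy $j\le J$.

(i) The heavy orbits form a subset of $\Gamma\backslash\cN$, for which there are $O(1)$ choices. In one block there are $2^Q$ choices for the set of heavy indices, and at most $2^Q$ for the orbits of the first and the last heavy point. Since $R>2Qm+4$, these orbits determine the two points up to a common translation by $\Gamma$. Each heavy $z_j$ between them is within distance $C$ of a known point on the segment joining them, which leaves $C$ choices. This gives $C^Q$ choices per block and proves (i).

(ii) Let $1\le n\le n_0$. Call the pair $(\cB,n)$ \emph{clear} if $\rho(z_i,\Gamma z_j)>D$ for all light $j\in\cB$ and all $i\in\cB+n$. By the definition of light indices, for each $\cB$ the number of $n$ that are not clear is at most
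$$Q\cdot(J/Q^3)\cdot Q\le\eta n_0/4.$$
Say that $(\cB,n)$ \emph{fails} if, for some unit vector $\xi$, more than $\eta Q$ light indices of $\cB$ are slow. Choose the signs uniformly and independently for the different orbits and the different $h$. We claim that a clear pair fails with probability at most $\eta/4$.

The orbits $\Gamma z_j$ with $j\in\cB$ light are distinct. We condition on all signs except those attached to them. For light $j\in\cB$ let $V_j\in\R^\nu$ have coordinates
$$c_0\re\Big((\epsilon_{z_j,h}+i\epsilon'_{z_j,h})\int_\R\phi_{z_j}(\dot\alpha,\dot\alpha)\,ds\Big),$$
and put $V_j=0$ for heavy $j$. For $j\in\cB$, the random signs enter $Y_{j+n}-Y_{j_0+n}$ and $Y_{j+1}-Y_{j_0}$ as follows.
\begin{itemize}
\item They contribute at most $C$ to each coordinate of $Y_{j+n}-Y_{j_0+n}$. This follows from \eqref{tail}, because the segment has length at most $Qm$ and stays at distance at least $\log(Qm)$ from their orbits.
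\item They contribute $V_{j_0}+\dots+V_j$ to $Y_{j+1}-Y_{j_0}$, up to $C$ in each coordinate. Indeed, the truncation errors for the points $z_i$ form a geometric series. The other points of their orbits are at distance at least $Qm$ from the segment, and \eqref{tail} applies to them.
\end{itemize}
So there are deterministic vectors $b_j$, with $|b_j|_\infty\le CQm$, such that failure implies the following. For some unit $\xi$ and some real $a$, more than $\eta Q$ light $j\in\cB$ satisfy
\begin{equation}\label{slab}
|\xi\cdot(b_j-V_{j_0}-\dots-V_j)-a|\le2\Lambda.
\end{equation}
The number $a$ accounts for $\xi\cdot(Y_{j_0+n}-Y_{j_0})$. After replacing $2\Lambda$ by $3\Lambda$, we may take $(\xi,a)$ from a fixed set of at most $C_{\nu,m}Q^{\nu+1}$ pairs.

Fix such a pair, and let $H$ be a positive integer. A sum of $\xi\cdot V_j$ over at least $H$ light indices is a sum of independent symmetric terms bounded by $C$. By \eqref{perint} its variance is at least $H/C$. By the Berry--Esseen theorem it lies in a given interval of length $6\Lambda$ with probability at most $C\Lambda/\sqrt H$. Choose $H$, independently of $Q$, so that this is at most $4^{-1/\eta}$.

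Number the light indices of $\cB$ consecutively, and sort them by the residue of their number modulo $H$. If more than $\eta Q$ of them satisfy the relaxed form of \eqref{slab}, then so do more than $\eta Q/H$ in one residue class. We sum over the classes and over their subsets, and reveal the $V_j$ in order. The probability is at most
$$H\,2^{Q/H+1}\big(4^{-1/\eta}\big)^{\eta Q/H-1}=2H\,4^{1/\eta}\,2^{-Q/H}.$$
For large $Q$ the sum over all pairs $(\xi,a)$ is at most $\eta/4$. This proves the claim.

Hence, for some choice of signs, at most a proportion $\eta/2$ of all pairs $(\cB,n)$ fail or are not clear. For at least half of the $n\le n_0$, this happens for at most a proportion $\eta$ of the blocks. For such $n$ and any $\xi$, at most $2\eta(J+Q)\le3\eta J$ light indices are slow. So there are at least $n_0/2-2\ge n_0/3$ good integers.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

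We may assume $\epsilon\le1/2$. Put $\eta=\epsilon/11$ and $k=\lceil(\kappa+2)/\eta\rceil$; this fixes $\nu$. The number $m$ is chosen below in terms of $\eta$ and $\nu$, and $R$ is then given by Proposition \ref{select}. None of these depends on the genus.

Let $d=6g-6$. Let $U$ be a closed cube in a real-analytic chart of $\mathcal T_g$ on which the systole exceeds $R$. Countably many such cubes cover the surfaces in question, and there are countably many pairs $l_1,l_2$. So it suffices to treat one cube and one pair.

Let $\omega\in C_c^\infty(-2,3)$ be real and equal to $1$ on $[-1,2]$. For large integers $r$ put
$$\cS_r(t,\theta)=\sum_w\omega(L_w(\theta)-r)\,e^{itL_w(\theta)}.$$
The sum has $O(e^r)$ terms.

\begin{proposition}\label{moment}
For $e^{3\eta r}\le t\le e^r$,
$$\Big(\int_U|\cS_r(t,\theta)|^{2k}d\theta\Big)^{1/2k}\ll e^{(1/2+9\eta)r}.$$
\end{proposition}

\begin{proof}
Put $J=\lfloor r/m\rfloor$ and $\Xi=K^{n_0}$, so that $\Xi\ll e^{\eta r}$. Cover $U$ by $O((t/\Xi)^d)$ balls of radius $\Xi/t$ with centres $\theta_0\in U$. Fix $\chi\in C_c^\infty(\R^d)$ with $\chi\ge0$ and $\chi=1$ on the unit ball. It suffices to bound the $L^{2k}(\chi(h)dh)$ norm of $\cS_r(t,\theta_0+\Xi h/t)$, uniformly in $\theta_0$. We work on the surface $\theta_0$. By Lemma \ref{var}(i), only arcs with $|L_w(\theta_0)-r|\le4$ occur.

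\emph{Division into classes.} Extend a lift of each arc $w$ to a geodesic $\alpha$, with $\alpha(0)$ over $l_1$, and apply Proposition \ref{select}. We divide the arcs into classes according to:
\begin{enumerate}
\item[(a)] the signs, the set $\cF$, and the orbits $\Gamma z_j$ for $j\in\cF$;
\item[(b)] the vectors $y_0,\dots,y_J$;
\item[(c)] the length $\ell_w$ and the normal vectors $\dot\alpha(0)$ to $l_1$ and $\dot\alpha(\ell_w)$ to $l_2$, each to precision $\Xi^{-2}$;
\item[(d)] the position of $z_0$ relative to the initial end of the arc, and the positions of $z_{J-1},z_J$ relative to its terminal end.
\end{enumerate}
These give $O(C^J)$, at most $(3m)^{\nu J}$, $O(\Xi^6)$ and $O(1)$ choices respectively.

Fix a class $\mathcal C$. Translate its lifts by $\Gamma$ so that they share the pair $(z_{J-1},z_J)$. Let $x_w=\alpha(\infty)$, and let $x_*$ be $x_w$ for one member of $\mathcal C$. We now have data as in Section \ref{chains}. The chain $\mathbf z(w)=(z_0,\dots,z_J)$ of each $w\in\mathcal C$ lies in $\cW_{n_0}$. A chain comes from $O(1)$ arcs, since the lifts of $l_1$ and $l_2$ pass within bounded distance of $z_0$ and $z_J$.

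Put $Z_w=(\partial_{\phi_1}L_w,\dots,\partial_{\phi_\nu}L_w)$. We claim that
\begin{equation}\label{Zw}
Z_w=c(\mathbf z(w))+Z_{\mathcal C}+O(1/\Xi)\qquad(w\in\mathcal C),
\end{equation}
where $Z_{\mathcal C}$ depends only on the class. We have $\ell_w-Jm=O(1)$. So by Lemma \ref{var}(ii) and (c), the vector $Z_w$ equals, up to a constant and an error $O(\Xi^{-2})$,
$$\sigma(\alpha(0),\alpha(Jm))=c_{x_w}(\alpha(0),z_0)+c_{x_w}(z_0,z_J)+c_{x_w}(z_J,\alpha(Jm)).$$
By (c), (d) and H\"older continuity, the first and third terms are constant on $\mathcal C$ up to $O(1/\Xi)$. By (S1) and (S2), the visual distance between $x_w$ and $x_*$ from $z_j$ is $O(\Xi^{-2}2^{j-J})$. Applying H\"older continuity to each $c_x(z_j,z_{j+1})$ and summing, we get $c_{x_w}(z_0,z_J)=c(\mathbf z(w))+O(1/\Xi)$. This proves \eqref{Zw}.

\emph{The moment of one class.} Let $\cS_{\mathcal C}(h)$ be the part of $\cS_r(t,\theta_0+\Xi h/t)$ that comes from $\mathcal C$. In the expansion of $|\cS_{\mathcal C}|^{2k}$, the phase of the term $(w_1,\dots,w_{2k})$ is
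$${\rm const}+\Xi\,h\cdot\sum_{i=1}^{2k}(-1)^i\nabla L_{w_i}(\theta_0)+e(h).$$
Since $r\Xi^2/t\ll1$, Lemma \ref{var}(i) shows that all derivatives of $e$ and of the amplitude are $O(1)$. Integration by parts gives
$$\int|\cS_{\mathcal C}|^{2k}\chi\,dh\ll\sum_{w_1,\dots,w_{2k}\in\mathcal C}\Big(1+\Xi\Big|\sum_i(-1)^i\nabla L_{w_i}(\theta_0)\Big|\Big)^{-2\nu}.$$
The vectors $\partial_{\phi_1},\dots,\partial_{\phi_\nu}$ have length $O(1)$, so the bound remains true with $Z_{w_i}$ in place of $\nabla L_{w_i}$. By \eqref{Zw} and $\Phi(y)\gg(1+|y|)^{-2\nu}$, the sum is then $O(\cI_{n_0})$.

We apply Proposition \ref{coinc} and add the classes by Minkowski's inequality. The norm to be estimated is
$$\ll\big(C(3m)^\nu\big)^J\,\Xi^6\,K^{(1/2+2\eta)J}.$$
As $C$ is absolute, we can choose $m=m(\eta,\nu)$ with $C(3m)^\nu\le e^{\eta m}$. The norm is then $O(e^{(1/2+9\eta)r})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
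Let $\mathcal Z_r$ be the set of $\theta\in U$ such that $|\cS_r(t,\theta)|>e^{(1/2+10\eta)r}$ for some $t\in[e^{3\eta r},e^r]$. Divide $[e^{3\eta r},e^r]\times U$ into boxes with sides comparable to $e^{-2r}$. The gradient of $\cS_r$ is $O(re^{2r})$, so $\cS_r$ varies by $O(r)$ on a box. By Proposition \ref{moment}, the number of boxes containing such a large value is
$$\ll e^{2r(d+1)}\cdot e^r\cdot e^{-2k\eta r}\le e^{2r(d-\kappa)}e^{-r}.$$
Their projections cover $\mathcal Z_r$. Hence $\limsup_r\mathcal Z_r$ has Hausdorff dimension at most $d-\kappa$.

Let $\theta$ lie outside this set. Let $r$ be large and $X=e^u$ with $r-1/2\le u\le r+3/2$. Put $T=e^{6\eta r}$ and $T_0=e^{r/2}$. Take $\psi_0\ge0$ and $\psi$ as in Section \ref{rtf}, where the moments of $\psi$ of orders $1,\dots,\lceil1/\eta\rceil$ vanish. Then $\tilde\psi(s)=1+O(|s|^{1/\eta+1})$ near $0$. So Proposition \ref{expl} and \eqref{per} give
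$$N_{\psi,T}(X)=M(X)+O(X^{1/2}T^{1/2}).$$

Only arcs with $|L_w-u|\le1/T$ contribute to $N_{\psi_0,T_0}(X)-N_{\psi,T}(X)$, and these have $\omega(L_w-r)=1$. By Fourier inversion the difference equals
$$\frac1{2\pi}\int_\R\frac{\tilde\psi_0(it/T_0)-\tilde\psi(it/T)}{it}\,e^{itu}\,\cS_r(-t,\theta)\,dt.$$
We split the integral into three ranges.
\begin{itemize}
\item For $|t|\le T^{1/2}=e^{3\eta r}$ the fraction is $O(e^{-r/2})$. The trivial bound for $\cS_r$ gives $O(X^{1/2}T^{1/2})$.
\item For $e^{3\eta r}\le|t|\le e^r$ the fraction is $O(1/|t|)$. Since $\theta\notin\mathcal Z_r$, we get $O(X^{1/2+10\eta}\log X)$.
\item The range $|t|\ge e^r$ gives $O(1)$, by the rapid decay of $\tilde\psi_0$ and $\tilde\psi$.
\end{itemize}
Thus $N_{\psi_0,T_0}(X)=M(X)+O(X^{1/2+\epsilon})$. Since $M(Xe^{\pm1/T_0})=M(X)+O(X^{1/2})$, the theorem follows from \eqref{sand}.
\end{proof}

\section{Mean square of the error term}\label{second}

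\begin{proof}[Proof of Theorem \ref{ms}]
Let $V$ be large, put $T=e^{3V/4}$, and let $\psi\ge0$. For $X=e^u$ with $V\le u\le3V/2$ we have $X^{1/2}\le T\le X^{3/4}$. By \eqref{sand} and Proposition \ref{expl},
$$e^{-u/2}|E^*(e^u)|\ll1+|\Sigma(u-1/T)|+|\Sigma(u+1/T)|,$$
where
$$\Sigma(u)=\sum_{t_j\ge1}b_je^{it_ju},\qquad b_j\ll t_j^{-1/2}|P_j|(1+t_j/T)^{-2},$$
and the $b_j$ do not depend on $u$.

Let $I$ be an interval of length $\Delta\ge1$. Majorize its indicator function by a multiple of a Fej\'er kernel with Fourier support in $[-1/\Delta,1/\Delta]$. Using \eqref{per} twice, we obtain
\begin{align*}
\frac1\Delta\int_I|\Sigma(u)|^2du&\ll\sum_{|t_j-t_{j'}|\le1/\Delta}|b_jb_{j'}|\\
&\ll\sum_{n\ge1}\frac1{n(1+n/T)^2}\Big(\frac1\Delta+\frac1{\log2n}\Big)\ll\frac V\Delta+\log V.
\end{align*}
The choice $\Delta=1$, $V=\log X$ gives \eqref{ms1}. The choice $\Delta=V/2$ gives
$$\int_V^{3V/2}e^{-u}|E^*(e^u)|^2du\ll V\log V.$$
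Summing over a geometric sequence of $V$ gives \eqref{ms2}. The last assertion of the theorem follows by Chebyshev's inequality.
\end{proof}

\appendix
\section{Sobolev norms}

For a continuous function $f$ on an interval $I$ of length between $1/C$ and $C$, and for $\mu\ge1$, put
\begin{equation}\label{norm}
\|f\|_\mu^2=\int_I|f|^2+\mu^{-4/3}\int_I\int_I\frac{|f(x)-f(x')|^2}{|x-x'|^{7/3}}\,dx\,dx'.
\end{equation}
This is the norm of $H^{2/3}(I)$ with a parameter. The following standard facts hold with constants independent of $\mu$.
\begin{enumerate}
\item[(A1)] A $C$-bi-Lipschitz change of variable, or multiplication by a function of $C^{3/4}$ norm at most $C$, increases the norm by a factor of at most $C$.
\item[(A2)] On $\R$ the expression \eqref{norm} is comparable to $\int(1+|y|/\mu)^{4/3}|\hat f(y)|^2dy$. Reflection followed by a smooth cutoff extends $f$ from $I$ to $\R$, and increases the norm by a factor of at most $C$.
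\item[(A3)] We have $\sup|f|^2\le C\mu\|f\|_\mu^2$.
\end{enumerate}

\begin{lem}\label{orth}
Let $q_1,\dots,q_H\in[-C,C]$, with at most $C$ of them in any interval of length $1/K$. Let $\lambda\in\R$ and $\mu=\max(1,|\lambda|/K)$. Then
$$\Big\|\sum_{h=1}^He^{i\lambda q_h\tau}f_h(\tau)\Big\|_{K\mu}^2\le C\varkappa\sum_{h=1}^H\|f_h\|_\mu^2.$$
Here one may always take $\varkappa=H\le CK$, and one may take $\varkappa=1$ if $|\lambda|\ge K$.
\end{lem}

\begin{proof}
Extend the $f_h$ to $\R$ by (A2). The Fourier transform of the sum is $\sum_h\hat f_h(y-\lambda q_h)$. Put $r_h=|y-\lambda q_h|/\mu$. By the Cauchy--Schwarz inequality it suffices to show that, for every $y$,
$$\sum_h\Big(\frac{1+|y|/(K\mu)}{1+r_h}\Big)^{4/3}\le C\varkappa.$$
Since $|\lambda|\le K\mu$, we have $1+|y|/(K\mu)\le C(1+r_h/K)$. So the $h$-th term is at most $C(1+r_h)^{-4/3}+CK^{-4/3}$. This gives $\varkappa=H$.

If $|\lambda|\ge K$, the numbers $\lambda q_h/\mu=\pm Kq_h$ have at most $C$ members in any unit interval. The sum is then at most $C+CK^{-1/3}$.
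\end{proof}

\end{document}
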